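# The cells of a Gray tensor product of ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula of Loubaton describes the Gray tensor product of the directed interval with a suspension. We remove the restrictions on both factors. We first compute $X\otimes\Sigma A$ for every $X$. We then compute the cells of $X\otimes Y$, in all dimensions and for all $X$ and $Y$, as a homotopy colimit of explicit finite sets. As applications, we extend the known strictness theorem for the Gray product, and we exhibit a finite ordinary category whose Gray square is not strict.

## Introduction

The Gray tensor product of ∞-categories (by which we mean $(\infty,\infty)$-categories) is designed to be mapped out of: functors from $X\otimes Y$ encode lax transformations. Its own cells are much less accessible, since its constructions end with a fibrant replacement or a localization. Our aim is to compute them.

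The starting point is the main theorem of [L1]. Let $\Sigma A$ be the ∞-category with two objects and hom $A$ from the first to the second. Write $\vee$ for gluing at an object and $\triangledown$ for whiskering. Loubaton identifies $[1]\otimes\Sigma A$ with the colimit of
$$\Sigma A\vee[1]\xleftarrow{\triangledown}\Sigma A\to\Sigma([1]\otimes A)\leftarrow\Sigma A\xrightarrow{\triangledown}[1]\vee\Sigma A.\tag{$*$}$$
In particular, the hom between the two extreme objects is $[1]\otimes A$.

To see what happens with another first factor, take an ordinary category $X$. A 1-cell of $X\otimes[1]$ from $(x,0)$ to $(x',1)$ crosses the cylinder at some object $z$, so it is a pair $x\to z\to x'$. A 2-cell moves $z$. The hom is therefore $X_{x/}\times_XX_{/x'}$. Our first theorem contains both computations. The slices in it are lax slices.

**Theorem A** (2.2.2). *For all ∞-categories $X$ and $A$, there are natural equivalences*
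$$X\otimes\Sigma A\simeq(X\otimes[1])\times_{\Sigma X}\Sigma(X\otimes A),$$
$$(X\otimes\Sigma A)\big((x,0),(x',1)\big)\simeq X_{x/}\times_X(X\otimes A)\times_XX_{/x'}.$$

When both factors are arbitrary, a 1-cell of $X\otimes Y$ is a staircase, and so comes from some $[m]\otimes[n]$. We need shapes that play this role in every dimension. The *oriented pushout* of a span $X\leftarrow W\to X'$ is $X\sqcup_W(W\otimes[1])\sqcup_WX'$. Let $\mathcal P$ be the full subcategory generated by $\emptyset$ and the point under oriented pushouts. Let $\mathcal P^{co}$ be its image under the duality that reverses even cells. These objects turn out to be finite strict ω-categories, described by Steiner's functors $\lambda$ and $\nu$ to and from chain complexes. Our main result is the following.

**Theorem B** (3.3.4). *For all ∞-categories $X$ and $Y$ and every $k$, the space of $k$-cells of $X\otimes Y$ is the colimit of spaces*
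$$(X\otimes Y)_k\simeq\operatorname*{colim}_{S\in\mathcal P^{co}_{/X},\ T\in\mathcal P_{/Y}}\ \nu(\lambda S\otimes\lambda T)_k.$$
*The same holds with any globular sum in place of the $k$-globe.*

Each term is a finite set of tables of chains. The formula gives all cells and all compositions, and no Segal condition has to be imposed afterwards. It does not follow formally from density: it fails if globular sums are used as shapes (3.3.5).

We give two applications.

**Theorem C** (4.1.1, 4.1.2). *For $T\in\mathcal P$, the functor $-\otimes T$ preserves weakly contractible limits, and it agrees with the strict Gray product on all strict ω-categories. The class $\mathcal P$ contains the globular sums and every subcomplex of a cube or of an oriental.*

**Theorem D** (5.1.3). *There is a finite ordinary category $X$, with four objects and no non-identity isomorphisms, such that a space of 2-cells of $X\otimes X$ retracts onto a circle.*

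Formula $(*)$ was developed further in [L2, L3], and Campion proved it for his model-independent product [C2]. The closest later results are in [L4, §1.4]. There Loubaton decomposes the product of two suspensions, and proves that tensoring with a globular sum preserves strictness. General products are presented by localized Day convolution in [C2, KN] and as oriented colimits in [GH3]. To our knowledge, their cells had not been computed.

For strict $X$ and $A$ a point, the hom in Theorem A is the lax bislice from which Buckley and Garner build cylinders [BG]. Our intermediate Theorem 2.1.5 is close to the theory of two-sided fibrations in [L4, §2] and to the Grothendieck constructions of [L3, GH3]. Its complete case may well follow from those works; we give a direct proof. The term "oriented pushout" is taken from [GH1]. The descent argument in 3.3.3 follows Rezk's treatment of realization fibrations [R2].

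#### Organisation of the paper

Section 1 collects the results we rely on. Section 2 computes the homs of an oriented pushout and deduces Theorem A. Section 3 proves Theorem B. Sections 4 and 5 contain the two applications. Two formal lemmas are deferred to the appendix.

#### Warning

As in [GH2], our ∞-categories are not required to be Rezk complete; they are called *flagged* in [C2]. Theorems A, C and D hold verbatim for complete ∞-categories and their Gray product. That product is the Rezk completion of the object computed by Theorem B, and we do not claim that this completion is superfluous.

We use Campion's product throughout. A bifunctor that preserves colimits in each variable is determined by its restriction to globular sums, so the results also apply to the product of [L4]. We make no use of the point-set complicial model.

## 1. The Gray tensor product

### 1.1 ∞-Categories

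A *category* is an $(\infty,1)$-category, and $\mathcal S$ is the category of spaces. Let $\Theta$ be Joyal's category of globular sums. We write $1$ for the point and $\mathbb D_k=\Sigma^k1$.

**1.1.1 Definition.** An *∞-category* is a presheaf $Q:\Theta^{op}\to\mathcal S$ satisfying the Segal condition: for all $k\ge0$ and $a,\theta\in\Theta$, the map
$$Q(\Sigma^k(\Sigma a\vee\theta))\to Q(\Sigma^{k+1}a)\times_{Q(\mathbb D_k)}Q(\Sigma^k\theta)$$
is an equivalence. We write $\mathcal V$ for the category they form, and $X_k=\operatorname{Map}(\mathbb D_k,X)$.

We use the following standard facts [R1, H2, GHa].

- The functors $(-)_k$ jointly detect equivalences. Strict ω-categories are the objects for which every $X_k$ is a set.
- The category $\mathcal V$ is cartesian closed. Its objects are equivalently $\mathcal V$-enriched categories with a space of objects.
- The suspension $\Sigma:\mathcal V\to\mathcal V_{1\sqcup1/}$ has as right adjoint the hom $X(x,x')$.
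- An ∞-category is *complete* when its homs and its underlying Segal space are complete. The homs of a completion are the completions of the homs.

### 1.2 Steiner theory

We recall some notions from [S]. An augmented directed complex is a nonnegatively graded augmented chain complex with a submonoid of *positive* chains in each degree. We extend the augmentation $\varepsilon$ by zero in positive degrees. The complex is *based* if its positive chains are the $\mathbb N$-linear combinations of a basis, with $\varepsilon=1$ on the basis in degree zero. Tensor products have the usual differential $\partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b$.

The $k$-cells of the strict ω-category $\nu B$ are the tables $(x_i^-,x_i^+)_{0\le i\le k}$ of positive chains such that
$$x_k^-=x_k^+,\qquad\partial x_{i+1}^\pm=x_i^+-x_i^-,\qquad\varepsilon x_0^\pm=1.$$
As a functor to $\mathcal V$, $\nu$ has a left adjoint $\lambda$.

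**1.2.1 Definition.** The *atom* of a basis element $b$ is the unique cell, if there is one, with top entry $b$ and with $x_i^-$ and $x_i^+$ of disjoint supports for $i<|b|$.

The *graph* of a based complex has the basis as vertex set. It has an edge $a\to b$ when $a$ occurs negatively in $\partial b$ or $b$ occurs positively in $\partial a$. A finite based complex $B$ is *strong Steiner* if all atoms exist and its graph has no directed cycle. We then call $\nu B$ a *Steiner object*.

An ∞-category $X$ is *linear* if $\lambda X$ is based and $X\to\nu\lambda X$ is an equivalence.

**1.2.2 Theorem** (Steiner [S], Campion [C1, C2]).

1. *Strong Steiner complexes are stable under $\otimes$ and satisfy $\lambda\nu B\cong B$. Thus Steiner objects are linear. Globular sums are Steiner objects.*
2. *Let $B$ be strong Steiner, and let $A$ be a subcomplex spanned by all basis elements but one, of degree $n$. The atom of that element exhibits $\nu B$ as the pushout $\nu A\sqcup_{\partial\mathbb D_n}\mathbb D_n$ in $\mathcal V$.*
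3. *There is a biclosed monoidal structure $\otimes$ on $\mathcal V$ for which $\nu$ is strong monoidal on strong Steiner complexes. Internal homs into a complete object are complete, so $\otimes$ descends to complete ∞-categories.*

Let $op$, $co$ and $\circ$ reverse the cells of odd, even and all positive dimensions. There are natural equivalences
$$\lambda(X\otimes Y)\cong\lambda X\otimes\lambda Y,\qquad(X\otimes Y)^{co}\simeq Y^{co}\otimes X^{co},\qquad(X\otimes Y)^{op}\simeq Y^{op}\otimes X^{op}.$$
Indeed, they hold on $\Theta\times\Theta$ at the level of complexes, and both sides preserve colimits in each variable. For the same reason, the reflection onto strict ω-categories carries $\otimes$ to the strict Gray product of [AM, Appendix A].

**1.2.3 Lemma.** *Let $A\subset B$ be a subcomplex spanned by basis elements, let $A\to C$ be a map of based complexes, and put $D=B\sqcup_AC$. Suppose that $B$ and $D$ are strong Steiner, and that $B\to D$ preserves the atoms of the basis elements outside $A$. Then $\nu D\simeq\nu B\sqcup_{\nu A}\nu C$.*

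*Proof.* Add the basis elements outside $A$ in order of increasing degree. By 1.2.2(2), $\nu A\to\nu B$ and $\nu C\to\nu D$ are composites of corresponding cell attachments. ∎

In particular, gluing two Steiner objects at an object gives a Steiner object. Indeed, a cycle in the union of two graphs with one common vertex yields a cycle in one of them.

### 1.3 Oriented pushouts

**1.3.1 Construction.** For a span $\mathbf W=(X\xleftarrow fW\xrightarrow gX')$, set
$$M\mathbf W=X\,\vec\sqcup_WX':=X\sqcup_{W\otimes\{0\}}(W\otimes[1])\sqcup_{W\otimes\{1\}}X'.$$
It maps naturally to $[1]$. Associativity of $\otimes$ gives
$$Z\otimes(X\,\vec\sqcup_WX')\simeq(Z\otimes X)\,\vec\sqcup_{Z\otimes W}(Z\otimes X').\tag{1}$$
If $e$ denotes the edge of $[1]$, then
$$\lambda M\mathbf W=\lambda X\oplus(\lambda W\otimes e)\oplus\lambda X',\qquad\partial(w\otimes e)=\partial w\otimes e+(-1)^{|w|}(gw-fw).\tag{2}$$
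The two *cones* on $K$ are $C^-K=1\,\vec\sqcup_KK$ and $C^+K=K\,\vec\sqcup_K1$. As functors to pointed ∞-categories they have right adjoints. These are the *lax slices* $X_{x/}$ and $X_{/x}$.

**1.3.2 Lemma.**

1. *The fibres of $M\mathbf W\to[1]$ are $X$ and $X'$.*
2. *If $K$ is a Steiner object, so are $C^-K$, $C^+K$ and $1\,\vec\sqcup_K1$.*
3. *There is a natural equivalence $\Sigma K\simeq1\,\vec\sqcup_K1$.*

*Proof.* (1) Fibres preserve colimits by A.1.2, so it suffices to treat $W\otimes[1]$ with $W\in\Theta$. This object is built from $W\sqcup W$ by attaching the atoms of the elements $w\otimes e$. Each of them runs from the end $0$ to the end $1$, so attaching it leaves the fibres unchanged.

(2) Apply 1.2.3 to $B=\lambda K\otimes\lambda[1]$, collapsing one or both ends. In positive degrees, the quotient map kills some basis elements and is injective on the others. In degree zero, it keeps the two ends apart. It therefore preserves the relevant atoms. A cone point has only outgoing or only incoming edges, and every other edge of the new graph is an edge for $B$. So there is no cycle.

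(3) For $K\in\Theta$, both sides are Steiner objects with the same complex. Both preserve colimits as functors to $\mathcal V_{1\sqcup1/}$. ∎

## 2. Tensor product with a suspension

### 2.1 Formula for the homs of an oriented pushout

**2.1.1 Construction.** Let $\mathcal C$ be the category of spans $\mathbf W=(X\leftarrow W\to X')$ equipped with objects $x\in X$ and $x'\in X'$. Define $F,H:\mathcal C\to\mathcal V$ by
$$F\mathbf W=X_{x/}\times_XW\times_{X'}X'_{/x'},\qquad H\mathbf W=(M\mathbf W)(x,x').$$
The functor $F$ has the left adjoint $LK=(C^-K\leftarrow K\to C^+K)$.

The object $MLK$ is $K\otimes[3]$ with each end collapsed to a point. The long edge $[1]\to[3]$ thus induces $\Sigma K\to MLK$, that is, a map $K\to HLK$. We obtain a natural transformation
$$\alpha:F\to HLF\to H.$$

**2.1.2 Lemma.** *If $X$, $W$ and $X'$ are linear, the composite*
$$F\mathbf W\xrightarrow\alpha H\mathbf W\to(\nu\lambda M\mathbf W)(x,x')$$
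*is an equivalence.*

*Proof.* Put $P=\lambda\mathbb D_k$. By linearity, a $k$-cell of $F\mathbf W$ is a map of pointed spans $\lambda L\mathbb D_k\to\lambda\mathbf W$. By (2), it consists of a morphism $w:P\to\lambda W$ and two positive additive maps $h:P\to\lambda X$ and $h':P\to\lambda X'$ of degree one, such that
$$\partial hp=h\partial p+(-1)^{|p|}\big(fwp-\varepsilon(p)x\big),\qquad\partial h'p=h'\partial p+(-1)^{|p|}\big(\varepsilon(p)x'-gwp\big).$$
A $k$-cell of the target is a positive additive map $\phi:P\to\lambda M\mathbf W$ of degree one such that
$$\partial\phi p=\phi\partial p+\varepsilon(p)(x'-x).$$
The long edge of $[3]$ is the sum of its three generators. The composite therefore sends $(h,w,h')$ to $\phi=h+w\otimes e+h'$.

Conversely, every $\phi$ splits uniquely in this way, with positive components. The three components of its equation are the two equations for $h$ and $h'$, and $\partial w=w\partial$. Applying $\varepsilon$ to the equation for $h$ in degree zero gives $\varepsilon w=\varepsilon$. ∎

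In the next two lemmas we use the correspondences of Appendix A.1. Let $\mathcal D_W\subset\mathcal V_{1\sqcup W/}$ be the full subcategory of the objects $\Sigma a\vee_wW$, with $a\in\Theta$ and $w\in W$, pointed by the source of $\Sigma a$. Let $\mathcal D'_W$ consist likewise of the objects $W\vee_w\Sigma a$.

**2.1.3 Lemma.** *Let $N\in\operatorname{Cor}(W,X')$ and $x'\in X'$. The functor*
$$G:\mathcal V_{1\sqcup W/}\to\mathcal V,\qquad(X,x,f)\mapsto(X\sqcup_WN)(x,x'),$$
*is left Kan extended from $\mathcal D_W$. The symmetric statement holds for $\mathcal D'_W$.*

*Proof.* We use A.1.2 throughout. Let $\tilde X\to X$ be the coreflection onto $\operatorname{Cor}(1,W)$. We claim that $G\tilde X\to GX$ is an equivalence. Both sides preserve colimits in $N$, so we may assume that $N=W\vee_w\Sigma c\vee_{y'}X'$ is free. Both sides are then $X(x,fw)\times c\times X'(y',x')$.

We also have $(\mathcal D_W)_{/\tilde X}\simeq(\mathcal D_W)_{/X}$. It therefore suffices to consider $G$ on $\operatorname{Cor}(1,W)$. There it is the cobase change to $\operatorname{Cor}(1,N)$ followed by a hom functor, so it preserves colimits. As $\mathcal D_W$ is dense in $\operatorname{Cor}(1,W)$, the result follows. The argument for $\mathcal D'_W$ is the same. ∎

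**2.1.4 Lemma.** *The functor $H$ is left Kan extended from the full subcategory $\mathcal C_0$ of spans $D\leftarrow W\to D'$ with $W\in\Theta$, $D\in\mathcal D_W$ and $D'\in\mathcal D'_W$.*

*Proof.* Let $\mathcal C_1$ consist of the pointed spans whose middle term lies in $\Theta$. For $\mathbf W\in\mathcal C$, the functor
$$\Theta_{/W}\to(\mathcal C_1)_{/\mathbf W},\qquad\theta\mapsto(X\leftarrow\theta\to X'),$$
is right adjoint to taking the middle term, hence cofinal. The functor $M:\mathcal V_{/X\times X'}\to\operatorname{Cor}(X,X')$ preserves colimits, and so does the hom from $x$ to $x'$. Thus $H$ is left Kan extended from $\mathcal C_1$.

Now let $\mathbf W\in\mathcal C_1$. The functor
$$(\mathcal D_W)_{/X}\times(\mathcal D'_W)_{/X'}\to(\mathcal C_0)_{/\mathbf W}$$
has a left adjoint, given by cobase change along the middle component. It is therefore cofinal. Applying 2.1.3 to one variable at a time, we find that the colimit of $H$ over this product is $H\mathbf W$. We conclude by transitivity of Kan extensions [Lu, 4.3.2.8]. ∎

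**2.1.5 Theorem.** *For every span and all $x\in X$, $x'\in X'$, the map*
$$\alpha:X_{x/}\times_XW\times_{X'}X'_{/x'}\to(X\,\vec\sqcup_WX')(x,x')$$
*is an equivalence.*

*Proof.* Let $\mathbf W\in\mathcal C_0$. Its three terms are Steiner objects, and so is $M\mathbf W$, which has the form $\Sigma a\vee(W\otimes[1])\vee\Sigma b$. By 2.1.2, $\alpha$ is invertible on $\mathcal C_0$. By 2.1.4, its inverse extends to a transformation $\sigma:H\to F$ with $\alpha\sigma\simeq\mathrm{id}$.

The functor $F(-)_k$ is corepresented by $L\mathbb D_k$. Let $\iota\in F(L\mathbb D_k)_k$ be the universal element. The terms of $L\mathbb D_k$ are linear by 1.3.2, so $\alpha_{L\mathbb D_k}$ has a retraction by 2.1.2. From $\alpha\sigma\alpha\iota\simeq\alpha\iota$ we deduce $\sigma\alpha\iota\simeq\iota$. By the Yoneda lemma, $\sigma\alpha$ is homotopic to the identity on $F(-)_k$. Hence $\alpha$ is an equivalence on $k$-cells for all $k$. ∎

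### 2.2 Formula for the tensor product

**2.2.1 Corollary.** *The functor $M$, from spans to $\mathcal V_{/[1]}$, preserves limits. Moreover, each of the following properties passes from $X$, $W$, $X'$ to $M\mathbf W$: being strict; being strict with finitely many cells in each dimension; being complete.*

*Proof.* Limits over $[1]$ are computed on the two fibres and on the homs from one fibre to the other. Since $F$ is a right adjoint, the first claim follows from 1.3.2(1) and 2.1.5.

A $k$-cell of a lax slice is a pointed map out of $C^\pm\mathbb D_k$, which is generated by finitely many atoms. So lax slices inherit the first two properties, and hence so do $F\mathbf W$ and $M\mathbf W$.

A lax slice is also a fibre of an internal hom, so it inherits completeness by 1.2.2(3). The homs of $M\mathbf W$ are then complete. Its underlying Segal space is complete because its invertible 1-cells lie in the fibres. ∎

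**2.2.2 Theorem.** *For all ∞-categories $X$ and $A$, the natural square*
$$\begin{array}{ccc}X\otimes\Sigma A&\longrightarrow&\Sigma(X\otimes A)\\\downarrow&&\downarrow\\X\otimes[1]&\longrightarrow&\Sigma X\end{array}$$
*is cartesian. Both fibres of $X\otimes\Sigma A\to[1]$ are $X$, and*
$$(X\otimes\Sigma A)\big((x,0),(x',1)\big)\simeq X_{x/}\times_X(X\otimes A)\times_XX_{/x'}.$$
*The same statements hold for complete ∞-categories and their Gray product.*

*Proof.* By (1) and 1.3.2(3), $X\otimes\Sigma A$ is the oriented pushout of $X\leftarrow X\otimes A\to X$. This gives the fibres and, by 2.1.5, the homs. That span is the fibre product of $(X=X=X)$ and $(1\leftarrow X\otimes A\to1)$ over $(1\leftarrow X\to1)$. The square is therefore cartesian by 2.2.1.

If $X$ is complete, replace $X\otimes A$ by its completion in these spans. This does not change the completions of the oriented pushouts. The new oriented pushouts are already complete by 2.2.1, so the same argument applies. ∎

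Applying the duality $co$ gives the formula on the other side:
$$\Sigma A\otimes Y\simeq([1]\otimes Y)\times_{\Sigma(Y^\circ)}\Sigma(A\otimes Y^\circ).$$

**2.2.3 Remark.** For $X=[1]$ we recover $(*)$. The top map of the square identifies the hom from $(i,0)$ to $(j,1)$ with the part of $[1]\otimes A$ lying over $\{z:i\le z\le j\}$. For $(i,j)=(0,0),(0,1),(1,1),(1,0)$, we get respectively
$$A,\qquad[1]\otimes A,\qquad A,\qquad\emptyset,$$
and the two whiskerings are the inclusions of the ends. This defines a map from the colimit of $(*)$ to $[1]\otimes\Sigma A$. That colimit is a colimit of five free correspondences from $[1]$ to $[1]$. By A.1.2(3) it has the same four homs, so the map is an equivalence.

## 3. Tensor product of arbitrary ∞-categories

### 3.1 Cylindrical ω-categories

**3.1.1 Definition.** The category $\mathcal P$ of *cylindrical ω-categories* is the smallest full subcategory of $\mathcal V$ that contains $\emptyset$ and $1$ and is closed under oriented pushouts.

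It is essentially small. It contains $\Theta$, because $\Sigma a\vee\theta\simeq1\,\vec\sqcup_a\theta$, where $a\to\theta$ is constant at the first object. In particular, $\mathcal P$ is dense in $\mathcal V$.

Call $X$ *admissible* if it is linear and $\lambda X$ has no nonzero positive cycle of positive degree.

**3.1.2 Lemma.** *An oriented pushout of admissible objects is admissible.*

*Proof.* Let $z=b+w\otimes e+b'$ be a positive chain of positive degree in $\lambda M\mathbf W$, and suppose that $\partial z\in\lambda X$. By (2), we have $\partial w=0$ and $\partial b'=\pm gw$. If $|w|>0$, then $w=0$ by admissibility. If $|w|=0$, then $\varepsilon w=\varepsilon gw=0$, and again $w=0$. So $b'$ is a positive cycle, and it vanishes. Thus $z\in\lambda X$. The same argument works with $X'$ in place of $X$.

It follows that $\lambda M\mathbf W$ has no nonzero positive cycle of positive degree. It also follows, by induction on the rows of a table, that the fibres of $\nu\lambda M\mathbf W\to[1]$ are $\nu\lambda X$ and $\nu\lambda X'$. So $M\mathbf W\to\nu\lambda M\mathbf W$ is an equivalence on fibres. It is an equivalence on the remaining homs by 2.1.2 and 2.1.5. ∎

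**3.1.3 Proposition.** *For $S\in\mathcal P^{co}$ and $T\in\mathcal P$, there is a natural equivalence*
$$S\otimes T\simeq\nu(\lambda S\otimes\lambda T).$$
*This strict ω-category has finitely many cells in each dimension.*

*Proof.* By 3.1.2 and 2.2.1, the admissible objects with finitely many cells in each dimension are closed under oriented pushouts. They are also closed under $co$, so they include $S$. By (1) and induction on $T$, they include $S\otimes T$. Hence $S\otimes T\simeq\nu\lambda(S\otimes T)$. ∎

Taking $S=1$, we see that $\lambda$ identifies $\mathcal P$ with an ordinary category. Its objects are the based complexes obtained from $0$ and $\mathbb Z$ by iterating formula (2).

### 3.2 A criterion for the Segal condition

**3.2.1 Definition.** A functor $Q:\mathcal V^{op}\to\mathcal S$ is *excisive* if, for every span $K_1\leftarrow K\to K_2$, the map
$$Q(K_1\,\vec\sqcup_KK_2)\to Q(K_1)\times_{Q(K)}Q(K\otimes[1])\times_{Q(K)}Q(K_2)$$
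is an equivalence.

The vertical maps of the next lemma are those of Loubaton's formula for $\Sigma K\otimes[1]$.

**3.2.2 Lemma.** *There is a commutative diagram, natural in $K\in\mathcal V$, that exhibits its top row as a natural retract of its bottom row:*
$$\begin{array}{ccccc}\Sigma(K\otimes\{0\})&\to&\Sigma(K\otimes[1])&\leftarrow&\Sigma(K\otimes\{1\})\\\downarrow{\scriptstyle\triangledown}&&\downarrow&&\downarrow{\scriptstyle\triangledown}\\{[1]}\vee(\Sigma K\otimes\{1\})&\to&\Sigma K\otimes[1]&\leftarrow&(\Sigma K\otimes\{0\})\vee[1].\end{array}$$

*Proof.* The six functors of $K$ preserve weakly contractible colimits. They are therefore left Kan extended from the dense subcategory $\Theta\cup\{\emptyset\}$, whose slices have initial objects. On that subcategory their values are Steiner objects, so it suffices to give natural maps of complexes.

Write $sa$ for the suspension of a chain $a$. The middle vertical map sends the object $i$ to $i\otimes i$, and
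$$s(a\otimes e)\mapsto sa\otimes e,$$
$$s(a\otimes0)\mapsto sa\otimes1+\varepsilon(a)\,(0\otimes e),\qquad s(a\otimes1)\mapsto sa\otimes0+\varepsilon(a)\,(1\otimes e).$$
Its retraction sends $i\otimes j$ to $i$, kills $i\otimes e$, and is given on the other generators by
$$sa\otimes e\mapsto s(a\otimes e),\qquad sa\otimes j\mapsto s(a\otimes(1-j)).$$
Both are chain maps, as one sees from
$$\partial(sa\otimes e)=s\partial a\otimes e+\varepsilon(a)(1\otimes e-0\otimes e)+(-1)^{|a|}(sa\otimes0-sa\otimes1).$$
On the outer terms they restrict to the whiskering and to the collapse of $[1]$. ∎

**3.2.3 Proposition.** *The restriction to $\Theta$ of an excisive functor is an ∞-category.*

*Proof.* Let $Q$ be excisive. Comparing the conditions for $\Sigma a\vee Z\simeq1\,\vec\sqcup_aZ$ and for $\Sigma a\simeq1\,\vec\sqcup_a1$ gives
$$Q(\Sigma a\vee Z)\simeq Q(\Sigma a)\times_{Q(1)}Q(Z).\tag{3}$$
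The same holds for $Z\vee\Sigma a$. It remains to show that $Q\circ\Sigma$ is excisive, since (3) for all the functors $Q\circ\Sigma^k$ gives the Segal condition.

By 3.2.2, the zigzag
$$\Sigma K_1\leftarrow\Sigma K\to\Sigma(K\otimes[1])\leftarrow\Sigma K\to\Sigma K_2$$
is a retract of the zigzag
$$[1]\vee\Sigma K_1\leftarrow[1]\vee\Sigma K\to\Sigma K\otimes[1]\leftarrow\Sigma K\vee[1]\to\Sigma K_2\vee[1].$$
The colimit of the second is $\Sigma K_2\,\vec\sqcup_{\Sigma K}\Sigma K_1$. By (3), the limit of its image under $Q$ is
$$Q(\Sigma K_1)\times_{Q(\Sigma K)}Q(\Sigma K\otimes[1])\times_{Q(\Sigma K)}Q(\Sigma K_2).$$
As $Q$ is excisive, it sends the colimit of the second zigzag to a limit. A retract of an equivalence is an equivalence, so the same holds for the first zigzag, whose colimit is $\Sigma(K_1\,\vec\sqcup_KK_2)$. ∎

### 3.3 Formula for the cells

**3.3.1 Construction.** Fix ∞-categories $X$ and $Y$, and put $\mathcal J=\mathcal P_{/Y}$. Write $|G|$ for the colimit of a functor $G:\mathcal J\to\mathcal S$. For $K\in\mathcal V$, define
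$$h_K(T)=\operatorname{Map}(K,X\otimes T),\qquad Q(K)=|h_K|.$$
We will show that $Q$ is excisive. Colimits over $\mathcal J$ need not commute with pullbacks. However, $\mathcal J$ has mapping cylinders, and this is enough for the pullbacks we need.

**3.3.2 Definition.** A map $j:T\to R$ has two mapping cylinders,
$$c(j):T\to T\,\vec\sqcup_TR\qquad\text{and}\qquad c'(j):T\to R\,\vec\sqcup_TT.$$
Each has a natural projection $\pi$ to $j$, under $T$. The map $j$ is *collared* if one of these two projections has a section under $T$.

The maps $c(j)$ and $c'(j)$ are always collared. The section is induced by the long edge $[1]\to[2]$.

**3.3.3 Lemma.** *If $i:K\to C$ is collared, then for every map $K\to K'$,*
$$Q(K'\sqcup_KC)\simeq Q(K')\times_{Q(K)}Q(C).$$

*Proof.* We treat the case of a section $s:C\to K\,\vec\sqcup_KC$. The other case is obtained by using $c'$ in place of $c$ throughout.

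Let $\mathcal E$ be the category of pairs $(T,a)$ with $T\in\mathcal J$ and $a:K\to X\otimes T$. For such a pair, define
$$D_a:\mathcal J_{T/}\to\mathcal S,\qquad(T\to R)\mapsto\operatorname{Map}_{K/}(C,X\otimes R).$$
Define $\Psi:\mathcal E^{op}\to\mathcal S$ by
$$\Psi(T,a)=\big|\mathcal J(T,-)\times_{h_K}h_C\big|\simeq\operatorname{colim}D_a.$$

*Step 1: $\Psi$ inverts every morphism $(T,a)\to(T',a')$.* Let $\rho:\mathcal J_{T'/}\to\mathcal J_{T/}$ be the restriction functor. Then $D_{a'}=D_a\rho$, and we must show that $\operatorname{colim}D_a\rho\to\operatorname{colim}D_a$ is an equivalence.

As $\mathcal P$ is closed under oriented pushouts, $c$ defines an endofunctor of $\mathcal J_{T/}$. The cylinder lies over $Y$ through $\pi:c\to\mathrm{id}$. For the same reason, we have a functor
$$\ell:\mathcal J_{T/}\to\mathcal J_{T'/},\qquad R\mapsto T'\sqcup_T(T\,\vec\sqcup_TR)=T'\,\vec\sqcup_TR.$$
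Let $\eta:c\to\rho\ell$ be the canonical map to this pushout, and let $\epsilon:\ell\rho\to\mathrm{id}$ be the map induced by $\pi\rho$. By construction, $\rho\epsilon\circ\eta\rho\simeq\pi\rho$.

A point $\gamma\in D_a(R)$ gives, together with $a$, a map of spans from $(K=K\to C)$ to $X\otimes(T=T\to R)$. By (1), we obtain a map under $K$
$$C\xrightarrow sK\,\vec\sqcup_KC\to X\otimes(T\,\vec\sqcup_TR).$$
This defines a natural transformation $\sigma:D_a\to D_ac$. The naturality of $\pi$ and the homotopy $\pi s\simeq\mathrm{id}$ give $D_a\pi\circ\sigma\simeq\mathrm{id}$. Lemma A.2.1 now proves the claim.

*Step 2: descent.* We have $h_K\simeq\operatorname{colim}_{\mathcal E^{op}}\mathcal J(T,-)$, and colimits in $\operatorname{Fun}(\mathcal J,\mathcal S)$ are stable under pullback. So $|h_C|\to|h_K|$ is the map
$$\operatorname*{colim}_{\mathcal E^{op}}\Psi\to\operatorname*{colim}_{\mathcal E^{op}}1.$$
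By Step 1, its fibre at $(T,a)$ is $\Psi(T,a)$. In other words, the comparison map
$$|G\times_{h_K}h_C|\to|G|\times_{|h_K|}|h_C|$$
is an equivalence for every corepresentable functor $G$ over $h_K$. Both sides preserve colimits in $G$, so it is an equivalence for every $G$ over $h_K$. Take $G=h_{K'}$. ∎

**3.3.4 Theorem.** *For all ∞-categories $X$ and $Y$ and every $\theta\in\Theta$, the canonical maps*
$$\operatorname*{colim}_{S\in\mathcal P^{co}_{/X},\ T\in\mathcal P_{/Y}}\operatorname{Hom}(\lambda\theta,\lambda S\otimes\lambda T)\to\operatorname*{colim}_{T\in\mathcal P_{/Y}}\operatorname{Map}(\theta,X\otimes T)\to\operatorname{Map}(\theta,X\otimes Y)$$
*are equivalences of spaces.*

*Proof.* Given a span $K_1\leftarrow K\to K_2$, put $C=K\,\vec\sqcup_KK_2$. The maps $K\to C$ and $K\otimes\{1\}\to K\otimes[1]$ are mapping cylinders, hence collared. By 3.3.3,
$$Q(K_1\,\vec\sqcup_KK_2)\simeq Q(K_1)\times_{Q(K)}Q(C),\qquad Q(C)\simeq Q(K\otimes[1])\times_{Q(K)}Q(K_2).$$
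So $Q$ is excisive, and $Q|_\Theta$ is an ∞-category by 3.2.3.

By definition, $Q|_\Theta$ is the colimit of the objects $X\otimes T$ in presheaves on $\Theta$. Since it lies in $\mathcal V$, it is also their colimit in $\mathcal V$. That colimit is $X\otimes Y$, because $\mathcal P$ is dense and $X\otimes-$ preserves colimits. This proves that the second map is an equivalence.

Now apply this result to $T^{co}\otimes X^{co}\simeq(X\otimes T)^{co}$ and to $\theta^{co}$. It gives
$$\operatorname{Map}(\theta,X\otimes T)\simeq\operatorname*{colim}_{S\in\mathcal P^{co}_{/X}}\operatorname{Map}(\theta,S\otimes T).$$
By 3.1.3, the terms on the right are the finite sets $\operatorname{Hom}(\lambda\theta,\lambda S\otimes\lambda T)$. ∎

In particular, if $X$ and $Y$ are strict, then $(X\otimes Y)_k$ is the classifying space of an ordinary category. An object of it consists of two strict functors $S\to X$ and $T\to Y$, together with a table in $\lambda S\otimes\lambda T$.

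**3.3.5 Remark.** The theorem fails with $\Theta$ in place of $\mathcal P$ and $\mathcal P^{co}$. By 2.1.5, the 2-cells of $X\otimes[1]$ that run from one end to the other are corepresented, as a functor of $X$, by
$$Z=C^-[1]\sqcup_{[1]}C^+[1].$$
The formula for $\Theta$ would make $Z$ a retract of a globular sum. Idempotents split in $\Theta$, so $Z$ would be a globular sum. But the boundary of a basis element of degree two has three terms in $\lambda Z$, and two terms in a globular sum.

## 4. Application I: Limits and strictness

### 4.1 Tensoring with a cylindrical ω-category

**4.1.1 Theorem.** *Let $T\in\mathcal P$. The functor $-\otimes T:\mathcal V\to\mathcal V$ preserves weakly contractible limits, complete objects and strict objects. For strict $X$, the object $X\otimes T$ is the strict Gray product.*

*Proof.* The three preservation properties are clear for $T=\emptyset$ and $T=1$. They pass to oriented pushouts by (1) and 2.2.1, since $\mathcal V_{/[1]}\to\mathcal V$ preserves weakly contractible limits. For strict $X$, the object $X\otimes T$ is then its own strict reflection, which is the strict Gray product. ∎

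**4.1.2 Proposition.** *The category $\mathcal P$ is closed under $\otimes$, suspension and cones. It contains $\nu B$ for every subcomplex $B$, spanned by basis elements, of the complex of a cube or of an oriental.*

*Proof.* Closure under $\otimes$ follows from (1), by induction on the second factor. Suspensions and cones are oriented pushouts.

A subcomplex of $\lambda[1]^{\otimes n}\otimes\lambda[1]$ has the form $B_0\oplus(A\otimes e)\oplus B_1$, for subcomplexes $B_0\supset A\subset B_1$ of the $n$-cube. It is thus an instance of (2).

A subcomplex of the $n$-th oriental is the chain complex of a simplicial complex. If it contains the last vertex, it is the instance of (2) associated with $B_0\leftarrow A\to\mathbb Z$. Here $A$ is the link of that vertex, and $B_0$ is spanned by the faces that avoid it.

In both cases we conclude by induction on $n$, since the objects of $\mathcal P$ are linear. ∎

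**4.1.3 Example.** Cylindrical ω-categories need not be Steiner objects. Let $\beta:u\Rightarrow v$ and $\beta':u'\Rightarrow v'$ generate $\mathbb D_2\vee\mathbb D_2$, with middle object $m$. Send the generator $\gamma:s\Rightarrow t$ of $\mathbb D_2$ to their horizontal composite. By (2), the graph of $(\mathbb D_2\vee\mathbb D_2)\,\vec\sqcup_{\mathbb D_2}1$ contains the cycle
$$\beta'\to\gamma\otimes e\to t\otimes e\to v\to m\to u'\to\beta'.$$

## 5. Application II: A non-strict product of ordinary categories

### 5.1 A circle of 2-cells

We now show that the strictness statement of 4.1.1 needs a hypothesis on $T$, even in dimension one.

**5.1.1 Construction.** Let $U$ be a set with two elements. Let $X$ be the ordinary category with objects $0,1,2,3$, with $X(1,2)=U$, with exactly one arrow $i\to j$ for every other pair $i\le j$, and with no further arrows. The object $0$ is initial and the object $3$ is terminal.

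We regard $X$ as a correspondence from $\{0<1\}$ to $\{2<3\}$. Let $P_{ij}$ be the free correspondence on one arrow $i\to j$. It has the form $[1]\,\vec\sqcup_1[1]$, so it lies in $\mathcal P$. Comparing homs by means of A.1.2 gives
$$X\simeq P_{12}\sqcup_NP_{12},\qquad\text{where }N=P_{02}\sqcup_{P_{03}}P_{13}.\tag{4}$$

Let $E$ be the category of diagrams $x_1\to x_2\to x_3$ in $X$. Let $E'$ and $E''$ be its full subcategories where $x_1=x_2$ and where $x_2=x_3$, respectively.

**5.1.2 Lemma.** *The hom $\mathcal H=(X\otimes X)((0,0),(3,3))$ is the pushout $E\sqcup_BE$ in $\mathcal V$, where $B=E'\sqcup_{E'\cap E''}E''$.*

*Proof.* By 4.1.1, $X\otimes P_{ij}$ is the strict Gray product. It is thus the 2-category with the classical presentation of [Gr]; see [AM, Appendix A]. Let $n$ be the number of generating arrows on the path from $0$ to $3$ in $P_{ij}$.

A 1-cell from $(0,0)$ to $(3,3)$ is a diagram $x_1\to\dots\to x_n$ in $X$, which records where the $n$ steps are taken. The 2-cells are generated by sliding one step forward along an arrow of $X$. Slides of one step compose as in $X$. For $p<q$, the interchange law rewrites a slide of step $p$ followed by a slide of step $q$ in the opposite order. Hence every 2-cell is a slide of step $n$, then one of step $n-1$, and so on. A natural transformation between two diagrams has exactly one factorization of this form. The evident functor from the hom to $\operatorname{Fun}([n-1],X)$ is therefore an isomorphism.

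For $P_{12}$, $P_{02}$, $P_{13}$ and $P_{03}$ we obtain $E$, $E'$, $E''$ and $E'\cap E''$. The maps between them are the inclusions, since sliding a composite step slides each of its factors. Now tensor (4) with $X$ and apply A.1.2(3) to correspondences from $X\otimes[1]$ to $X\otimes[1]$. ∎

**5.1.3 Theorem.** *Let $s=(0,0,1)\in E'$ and $t=(2,3,3)\in E''$. The space of 2-cells from $s$ to $t$ in $X\otimes X$ retracts onto a circle. The same holds in the completion of $X\otimes X$.*

*Proof.* Put $R=X(1,-)$. Its values at $0,1,2,3$ are $\emptyset$, a point, $U$ and a point. Define two functors $E\to\mathcal S$ by the homotopy pushouts
$$\Phi_1(x)=R(x_2)\sqcup_{R(x_1)}R(x_3),\qquad\Phi_2(x)=R(x_3)\sqcup_{R(x_1)}R(x_2).$$
Both lie over the functor $x\mapsto R(x_3)$. On $E''$ they are colimits of the same span, which identifies them over $R(x_3)$. On $E'$, and on $E'\cap E''$, both are terminal over $R(x_3)$, so the space of such identifications is contractible. By 5.1.2, they glue to a functor $\Phi:\mathcal H\to\mathcal S$.

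Put $m=(2,2,2)$. Then
$$\Phi(s)=1,\qquad\Phi(m)=U,\qquad\Phi(t)=1\sqcup_U1\simeq S^1,$$
and the arrow $m\to t$ induces the inclusion of the equator $U$.

Composition with $m\to t$ gives a map $U=E'(s,m)\to B(s,t)$. Since $E(s,t)$ is a point, each of the two copies of $E$ contracts this map inside $\mathcal H(s,t)$. We obtain maps
$$1\sqcup_U1\to\mathcal H(s,t)\xrightarrow\Phi\operatorname{Map}(\Phi(s),\Phi(t))=1\sqcup_U1.$$

To compute their composite, note that $E(s,x)=R(x_3)$. By the Yoneda lemma, the map $E(s,-)\to\Phi_1$ determined by the point of $\Phi(s)$ is the inclusion of the right-hand term of the pushout. Its naturality square for $m\to t$ shows that the first contraction is sent to the right-hand cone on $U$. In the same way, the second contraction is sent to the left-hand cone. The composite exchanges the two cones, so it is an equivalence.

Finally, $\Phi$ factors through the completion of $\mathcal H$, which is the corresponding hom of the completion of $X\otimes X$. ∎

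## A. Technical results

### A.1 Correspondences

**A.1.1 Definition.** A *correspondence* from $X$ to $X'$ is an ∞-category over $[1]$ whose fibres are identified with $X$ and $X'$. A functor to $[1]$ is determined by its values on objects, so correspondences form a full subcategory $\operatorname{Cor}(X,X')$ of $\mathcal V_{X\sqcup X'/}$. The *free* correspondences are those of the form $X\vee_y\Sigma c\vee_{y'}X'$.

**A.1.2 Lemma.**

1. *The two fibre functors $\mathcal V_{/[1]}\to\mathcal V$ preserve colimits.*
2. *The inclusion of $\operatorname{Cor}(X,X')$ has a right adjoint $Z\mapsto\tilde Z$. For $x\in X$ and $x'\in X'$, the hom $\tilde Z(x,x')$ is the hom of $Z$ between their images.*
3. *The functors $N\mapsto N(x,x')$ on $\operatorname{Cor}(X,X')$ preserve colimits and jointly detect equivalences. On a free correspondence their value is $X(x,y)\times c\times X'(y',x')$.*
4. *The free correspondences with $c\in\Theta$ are dense in $\operatorname{Cor}(X,X')$.*

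*Proof.* Let $X\ast X'$ be the correspondence whose homs from $X$ to $X'$ are all terminal. The functor $\ast:\mathcal V\times\mathcal V\to\mathcal V_{/[1]}$ is right adjoint to the pair of fibre functors. This proves (1). It also proves (2), with
$$\tilde Z=(Z\times[1])\times_{Z\ast Z}(X\ast X').$$

In enriched terms, a correspondence is an $X$–$X'$-bimodule. Since $\mathcal V$ is cartesian closed, (3) is the standard description of colimits of bimodules and of free bimodules [H1, Hi].

For (4), let $\mathcal D$ be the full subcategory in question. For $c\in\Theta$, the functor $N\mapsto\operatorname{Map}(c,N(x,x'))$ is corepresented by an object of $\mathcal D$. Hence $N(x,x')$ is the colimit of the $D(x,x')$, for $D\in\mathcal D_{/N}$, already in presheaves on $\Theta$. By (3), $N$ is the colimit of $\mathcal D_{/N}$. ∎

### A.2 A comparison of colimits

**A.2.1 Lemma.** *Let $\mathcal A$ and $\mathcal A'$ be small categories. Consider functors*
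$$\rho:\mathcal A'\to\mathcal A,\qquad\ell:\mathcal A\to\mathcal A',\qquad c:\mathcal A\to\mathcal A,\qquad D:\mathcal A\to\mathcal S,$$
*and natural transformations*
$$\pi:c\to\mathrm{id},\qquad\eta:c\to\rho\ell,\qquad\epsilon:\ell\rho\to\mathrm{id},\qquad\sigma:D\to Dc.$$
*Suppose that $\rho\epsilon\circ\eta\rho\simeq\pi\rho$ and $D\pi\circ\sigma\simeq\mathrm{id}$. Then $\operatorname{colim}D\rho\to\operatorname{colim}D$ is an equivalence.*

*Proof.* For a functor $u$ and a diagram $G$, write $u_*:\operatorname{colim}Gu\to\operatorname{colim}G$ for the canonical map. We use the same name for a map of diagrams and for its colimit. A transformation $\phi:u\to v$ gives a homotopy $v_*\circ G\phi\simeq u_*$.

Define $\tau=\ell_*\circ D\eta\circ\sigma:\operatorname{colim}D\to\operatorname{colim}D\rho$. Then
$$\rho_*\tau\simeq(\rho\ell)_*\circ D\eta\circ\sigma\simeq c_*\circ\sigma\simeq D\pi\circ\sigma\simeq\mathrm{id}.$$
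Since $\rho_*$ is natural in the diagram, we also have
$$\tau\rho_*\simeq(\ell\rho)_*\circ D\eta\rho\circ\sigma\rho\simeq D\rho\epsilon\circ D\eta\rho\circ\sigma\rho\simeq D\pi\rho\circ\sigma\rho\simeq\mathrm{id}.$$
So $\tau$ is inverse to $\rho_*$. ∎
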